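\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Weights in the ramified case: a short proof]{Weights of mod $p$ Hilbert modular forms: a short proof of Schein's theorem}
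\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a two-dimensional mod $p$ Galois representation of a totally real field, irreducible at a place $\p \mid p$ of ramification index $e$. Schein proved that a modular weight of $\rho$ whose parameters at $\p$ satisfy $k_j-2+e\le p-1$ is, at $\p$, one of the weights he conjectured. We give a short proof, which also applies when $\rho$ is reducible at $\p$. It consists of one inequality for torsion points of formal groups and a comparison of digits in base $p$. It uses no $p$-adic Hodge theory and no classification of finite flat group schemes.
\end{abstract}
\maketitle

\section{Introduction}
Fix a totally real field $F\neq\Q$, an odd prime $p$, and a place $\p$ of $F$ above $p$. Let $e$ be the ramification index of $\p$, and let its residue field $k=k_\p$ have $q=p^s$ elements. Put $G_F=\Gal(\overline F/F)$, and choose decomposition and inertia groups $G_\p\supset I_\p$.

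\begin{definition}
By a \emph{weight} we mean an irreducible $\Fpbar$-representation $\sigma=\bigotimes_{v\mid p}\sigma_v$ of $\Gamma=\prod_{v\mid p}\GL_2(k_v)$, where $k_v$ is the residue field at $v$.
\end{definition}

Let $k'$ be the quadratic extension of $k$. Number the embeddings $\tau_i:k'\hookrightarrow\Fpbar$ by $i\in\Z/2s\Z$, so that $\tau_{i-1}=\tau_i^p$. The restriction of $\tau_i$ to $k$ depends only on $i$ modulo $s$, and the $\p$-component of a weight has the form
\begin{equation}\label{weight}
\sigma_\p=\bigotimes_{j\in\Z/s\Z}(\det\nolimits^{w_j}\Sym^{k_j-2}k^2)\otimes_{k,\tau_j}\Fpbar,\qquad 2\le k_j\le p+1.
\end{equation}

Extending the conjecture of Buzzard, Diamond, and Jarvis \cite{BDJ} to ramified $p$, Schein \cite{Sch} predicted the weights for which an irreducible $\rho:G_F\to\GL_2(\Fpbar)$, tame above $p$, is modular. His main result, \cite[Theorem 3.4]{Sch}, says that the $\p$-component of a modular weight is among those predicted, provided that $\rho|_{G_\p}$ is irreducible, $e<p-1$, and $k_j-2+e\le p-1$ for all $j$. Our aim is to prove this more simply.

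Schein's argument builds on \cite{Sch1} and on Edixhoven's work \cite{E}. It finds a Raynaud vector space scheme in the Picard scheme of a semistable model of a Shimura curve, solves for its parameters in four cases, and normalizes them by an Atkin--Lehner automorphism. This yields a set of characters for each principal series containing $\sigma_\p$, and these sets are then intersected. Later, Gee and Savitt \cite{GS} treated totally ramified $p$ with Breuil modules, and Newton and Yoshida \cite{NY} studied the problem through a semistable model at full level $\p$. Gee, Liu, and Savitt \cite{GLS} completed the proof of the whole conjecture under a Taylor--Wiles hypothesis, using a structure theorem for Kisin modules together with results obtained from automorphy lifting theorems. For unramified $p$ there is now also a prismatic approach \cite{BGK}.

The point of this paper is that, in Schein's range of weights, no integral structures need to be classified. It suffices to know that a certain exponent lies in a certain interval. We establish this in Section 2 (Proposition \ref{prop}). The main results quoted there are Carayol's description of the cohomology of Shimura curves and the criterion of N\'eron--Ogg--Shafarevich; local-global compatibility at $\p$ is needed only for $\ell$-adic coefficients with $\ell\ne p$. In Section 3 we apply the proposition to at most $s+1$ representations of $\GL_2(k)$ and read off Schein's theorem (Theorem \ref{main}). Section 4 illustrates the argument numerically.

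Several of the ideas are borrowed. Reading tame characters from valuations of points of a formal group goes back to Serre \cite[\S1]{Se}. Lemma \ref{torsion} is a form of Raynaud's bound \cite{R} with the descent action taken into account, as in \cite{E} and \cite{Sch}, although we prove it directly. Lemma \ref{lift} is the usual lifting argument of \cite{AS} and \cite[\S2]{BDJ}, and Lemma \ref{types} is a special case of the decompositions in \cite{D}; we include proofs of both. Cuspidal representations are used alongside principal series to study weights in \cite{G} and \cite{GS}, and Enns \cite{En} eliminates weights for unramified $p$ by estimates on base $p$ expansions. What is new here is the way of bypassing the classification: the proof of Lemma \ref{torsion} with descent action, and the deduction of the theorem from this bound alone.

\section{An inequality}
Let $D$ be a quaternion algebra over $F$, split above $p$ and at a single infinite place, and let $U^p$ be a level away from $p$. Let $Y$ and $M$ be the Shimura curves over $F$ with level $U^p$ away from $p$, and with level $\prod_{v\mid p}\GL_2(\OO_v)$ and $\ker(\prod_{v\mid p}\GL_2(\OO_v)\to\Gamma)$, respectively, at $p$. They are smooth and projective. As in \cite[\S2]{Sch}, the group $U^p$ is taken small enough that $M\to Y$ is an \'etale Galois cover with group $\Gamma$. We use Carayol's normalizations, as set out in \cite[\S2]{BDJ}. Put $J=\Pic^0(M)$.

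\begin{definition}[{\cite[Definition 2.1]{Sch}}]
A continuous irreducible $\rho:G_F\to\GL_2(\Fpbar)$ is \emph{modular of weight $\sigma$} if, for some $D$ and $U^p$, it is a Jordan--H\"older constituent of $(J[p]\otimes\sigma)^\Gamma$.
\end{definition}

From now on $\rho$ is modular of weight $\sigma$, and $D$ and $U^p$ are chosen accordingly. Set
$$N=q^2-1,\qquad C=\frac{eN}{p-1}=e(1+p+\dots+p^{2s-1}).$$
Let $K$ be the completion of the maximal unramified extension of $F_\p$. Its residue field is $\bar k\supset k'$ and its absolute Galois group is $I_\p$. Let $L/K$ be the cyclic extension of degree $N$, and let $v$ be the valuation of $L$ with $v(L^\times)=\Z$, so that $v(p)=eN$. There is a character $\omega:I_\p\to\Gal(L/K)\xrightarrow{\sim}k'^\times$ such that
\begin{equation}\label{omega}
g(x)/x\equiv\omega(g)^{v(x)}\pmod{\mathfrak m_L}\qquad(g\in I_\p,\ x\in L^\times).
\end{equation}
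The fundamental characters of level $2s$ are the $\psi_i=\tau_i\circ\omega$, and those of level $s$ are the $\lambda_j=\psi_j\psi_{j+s}$. As usual we have
$$\rho|_{I_\p}\sim\begin{pmatrix}\phi&*\\0&\phi'\end{pmatrix},\qquad\phi^N=\phi'^N=1.$$
If $\rho|_{G_\p}$ is irreducible, then $*=0$ and $\phi'=\phi^q\ne\phi$. Otherwise $\phi^q=\phi$ and $\phi'^q=\phi'$.

Fix an embedding $\iota_p:\Qbar\to\Qbar_p$. We use it to reduce $\Qbar$-representations modulo $p$, and to identify $\Fpbar^\times$-valued characters with their Teichm\"uller lifts to $\Qbar^\times$. Let $B\subset\GL_2(k)$ be the upper triangular subgroup.

\begin{definition}
A \emph{type} is one of the following irreducible $\Qbar$-representations $\Theta$ of $\GL_2(k)$. Each has an unordered pair $\eta,\eta'$ of \emph{inertial characters}.
\begin{enumerate}
\item For characters $\chi,\chi'$ of $k^\times$, take $\Theta=\Ind_B^{\GL_2(k)}(\chi\otimes\chi')$ if $\chi\ne\chi'$, and $\Theta=\chi\circ\det$ if $\chi=\chi'$. Here $\eta=\chi\circ\omega^{q+1}$ and $\eta'=\chi'\circ\omega^{q+1}$.
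\item For a character $\xi\ne\xi^q$ of $k'^\times$, take the cuspidal representation $\Theta=\Theta(\xi)$. Here $\eta=\xi\circ\omega$ and $\eta'=\eta^q$.
\end{enumerate}
\end{definition}

The next statement is the main theorem of \cite{C2} in parallel weight two, combined with the description of the local Langlands correspondence in terms of types \cite{H}. We write $\varepsilon_\ell$ for the $\ell$-adic cyclotomic character.

\begin{theorem}[Carayol]\label{carayol}
There are finitely many automorphic representations $\pi$, each with a $\Qbar[\Gamma]$-module $W_\pi$ and a finite order character $\chi_\pi:G_F\to\Qbar^\times$, such that for every prime $\ell$ and every embedding $\iota:\Qbar\to\Qbar_\ell$ we have
$$V_\ell J\otimes\Qbar_\ell\simeq\bigoplus_\pi W_\pi\otimes_{\Qbar,\iota}\rho_{\pi,\iota}$$
as $\Gamma\times G_F$-modules, with $\rho_{\pi,\iota}$ two-dimensional of determinant $\varepsilon_\ell\cdot\iota\chi_\pi$. If $\ell\ne p$ and $W_\pi|_{\GL_2(k)}$ contains the dual $\Theta^\vee$ of a type with inertial characters $\eta,\eta'$, then $\rho_{\pi,\iota}|_{I_\p}\simeq\iota\eta\oplus\iota\eta'$.
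\end{theorem}

\begin{lemma}\label{lift}
If $\sigma_\p$ is a constituent of the reduction of a type $\Theta$, then $\rho$ is the reduction of $\rho_{\pi,\iota_p}$ for some $\pi$ such that $W_\pi$ contains $\Theta^\vee$.
\end{lemma}

\begin{proof}
A representation $X$ of $\Gamma$ over $\Fpbar$ or $\Qbar_p$ defines a local system on $Y$. Put $H^n(X)=H^n(Y_{\overline F},X)(1)$. By the long exact sequences of cohomology, the virtual $G_F$-module
$$h(X)=[H^1(X)]-[H^0(X)]-[H^2(X)]$$
is additive in $X$ and commutes with reduction modulo $p$.

Suppose $X$ has characteristic $p$. The group $G_F$ permutes the geometric components of $M$ through an abelian quotient \cite[\S1.2]{C1}. Its action is therefore abelian on $H^0(X)$, on $H^2(X)$ by Poincar\'e duality, and on the kernel and cokernel of $H^1(X)\to(J[p]\otimes X)^\Gamma$ by the Hochschild--Serre spectral sequence. Hence $\rho$ has the same multiplicity in $h(X)$ as in $(J[p]\otimes X)^\Gamma$. This multiplicity is non-negative, and it is positive for $X=\sigma$.

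Now let $X$ be the tensor product of $\Theta$ with the regular representation of $\prod_{v\mid p,\,v\ne\p}\GL_2(k_v)$. Its reduction has $\sigma$ as a constituent, so $\rho$ has positive multiplicity in the reduction of $h(X)$. Thus $\rho$ occurs in the reduction of $H^1(X)=\bigoplus_\pi(W_\pi\otimes X)^\Gamma\otimes\rho_{\pi,\iota_p}$.
\end{proof}

In the following lemma $E\subset\Qbar$ is a number field containing the group $\mu_N$ of $N$-th roots of unity, $\PP$ is the prime of $E$ given by $\iota_p$, and $\F=\OO_E/\PP\subset\Fpbar$.

\begin{lemma}\label{torsion}
Let $A/K$ be an abelian variety with an action of $\OO_E$ and with good reduction over $L$. Let $\eta,\eta',\phi:I_\p\to\mu_N$ be characters. Suppose that
\begin{enumerate}
\item for some $\ell\ne p$, the operator $(g-\eta(g))(g-\eta'(g))$ kills $V_\ell A$ for all $g\in I_\p$;
\item some non-zero $P\in A[\PP]$ satisfies $gP=\phi(g)P$ for all $g\in I_\p$.
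\end{enumerate}
Then for each $i$, one of $\phi/\eta$ and $\phi/\eta'$ equals $\psi_i^a$ for an integer $0\le a\le C$.
\end{lemma}

\begin{proof}
The three characters factor through $\Gal(L/K)$, and $P\in A(L)$. Let $g$ generate $\Gal(L/K)$. It acts semilinearly on the N\'eron model of $A_L$. Hence it acts on the special fiber $A_0$ by a $\bar k$-automorphism $g_0$, which commutes with $\OO_E$ and is compatible with reduction of points \cite[\S2]{ST}. Since $\mathrm{End}(A_0)$ acts faithfully on $V_\ell A_0=V_\ell A$, we have
\begin{equation}\label{quadratic}
(g_0-\eta(g))(g_0-\eta'(g))=0\quad\text{in }\mathrm{End}(A_0).
\end{equation}
If $P$ has non-zero reduction, then applying \eqref{quadratic} to that reduction gives $\phi\in\{\eta,\eta'\}$, and we take $a=0$. So assume that $P$ lies in the formal group of the N\'eron model. The ring $\OO_E\otimes\Z_p$ acts on this formal group, and $P$ lies in the direct factor $\mathcal G$ belonging to $\PP$. This is a formal Lie group over $\OO_L$, on which $\F^\times$ acts through Teichm\"uller lifts.

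\emph{Coordinates.} The abelian group $\F^\times\times\Gal(L/K)$ has order prime to $p$ and acts $\OO_K$-linearly on the augmentation ideal of $\mathcal G$. That ideal is therefore the sum of its eigenspaces, and we can choose eigenvectors $T_1,\dots,T_d$ that lift a basis of the cotangent space of the special fiber. They are coordinates on $\mathcal G$, and
$$T_b(\zeta Q)=\kappa_b(\zeta)\,T_b(Q),\qquad T_b(gQ)=c_b\cdot g(T_b(Q))\qquad(\zeta\in\F^\times,\ Q\in\mathcal G(\mathfrak m_L))$$
for certain characters $\kappa_b:\F^\times\to\OO_K^\times$ and elements $c_b\in\OO_K^\times$. The subring $W(\F)\subset\OO_{E,\PP}$ acts on the cotangent space of the special fiber through $\F$. So $\kappa_b$ is the Teichm\"uller lift of a field embedding $\F\to\bar k$, which we also call $\kappa_b$. By \eqref{quadratic}, applied to the same space, $c_b$ reduces to $\kappa_b(\eta_b(g))$ for some $\eta_b\in\{\eta,\eta'\}$.

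Put $t_b=T_b(P)\in\mathfrak m_L$. From $gP=\phi(g)P$ we get $c_b\,g(t_b)=\kappa_b(\phi(g))\,t_b$. By \eqref{omega}, this gives $\kappa_b\circ(\phi/\eta_b)=\omega^{v(t_b)}$ whenever $t_b\ne0$. For an embedding $\kappa:\F\to\bar k$ define
$$a(\kappa)=\min\{p^n\,v(t_b):\ n\ge0,\ 1\le b\le d,\ \kappa_b^{p^n}=\kappa\}.$$
This is a positive integer, because $P\ne0$ and Frobenius permutes the embeddings transitively. For $b$ attaining the minimum we have $\kappa\circ(\phi/\eta_b)=\omega^{a(\kappa)}$. If $\kappa$ is chosen so that $\kappa\circ\tau_i$ is the identity of $k'$, this reads $\phi/\eta_b=\psi_i^{a(\kappa)}$. It remains to prove that $a(\kappa)\le C$ for all $\kappa$.

\emph{The bound.} We claim that if $u\ge2$ and $\kappa_{b_1}\cdots\kappa_{b_u}=\kappa^p$ as characters of $\F^\times$, then
\begin{equation}\label{monomial}
v(t_{b_1}\cdots t_{b_u})\ge a(\kappa_{b_1})+\dots+a(\kappa_{b_u})\ge p\,a(\kappa).
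\end{equation}
The first inequality is clear. For the second, whenever an embedding $\kappa'$ occurs at least $p$ times in the list $\kappa_{b_1},\dots,\kappa_{b_u}$, replace $p$ copies of it by one copy of $\kappa'^p$. This preserves the product of the list. It does not increase the sum of the values of $a$, since $a(\kappa'^p)\le p\,a(\kappa')$. The integers $1,\dots,|\F|-1$ are distinct modulo $|\F|-1$ and have unique expansions in base $p$, so the process can stop only at the one-term list $\kappa^p$. Just before that, the list consists of $p$ copies of $\kappa$. This proves \eqref{monomial}.

Choose $\kappa$ with $a(\kappa)$ maximal, and write $a(\kappa^p)=p^nv(t_b)$ with $\kappa_b^{p^n}=\kappa^p$. Then $n=0$, for otherwise $a(\kappa)\le p^{n-1}v(t_b)<a(\kappa^p)$. Now $T_b\circ[p]$ is the sum of $pT_b$ and of terms of degree at least two with coefficients in $\OO_L$. As $[p]$ commutes with $\F^\times$, this group acts on each of the terms by $\kappa_b=\kappa^p$. Evaluating at $P$, and using $pP=0$ and \eqref{monomial}, we obtain
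$$p\,a(\kappa)\le v(pt_b)=eN+a(\kappa^p)\le eN+a(\kappa).$$
Hence $a(\kappa)\le eN/(p-1)=C$.
\end{proof}

\begin{proposition}\label{prop}
Suppose that $\sigma_\p$ is a constituent of the reduction of a type $\Theta$ with inertial characters $\eta,\eta'$. Then for each $i\in\Z/2s\Z$ there is an integer $0\le a\le C$ such that
$$\{\phi,\phi'\}=\{\eta\psi_i^{a},\ \eta'\psi_i^{C-a}\}.$$
\end{proposition}

\begin{proof}
Let $\pi_0$ be given by Lemma \ref{lift}. Taking determinants in Theorem \ref{carayol} for some $\ell\ne p$ shows that $\chi_{\pi_0}|_{I_\p}=\eta\eta'$. By \eqref{omega} with $x=\zeta_p-1$, the mod $p$ cyclotomic character restricts to $\omega^C=\psi_i^C$. Taking determinants for $\ell=p$ therefore gives
\begin{equation}\label{det}
\phi\phi'=\eta\eta'\psi_i^C.
\end{equation}
So it suffices to find an abelian variety to which Lemma \ref{torsion} applies.

Choose $E$ to contain $\mu_N$ and the values of $\tr\Theta$, and so large that $\rho_{\pi_0,\iota_p}$ is defined over $E_\PP$. The element $z=\sum_{\gamma\in\GL_2(k)}\tr\Theta(\gamma)\,\gamma$ of $\OO_E[\GL_2(k)]$ is a non-zero multiple of the projector onto $\Theta^\vee$-isotypic parts. Let $A/F$ be the image of $z$ acting on $J\otimes_\Z\OO_E\simeq J^{[E:\Q]}$. For every $\ell$ and $\iota$ we have
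$$V_\ell A\otimes_{E\otimes\Q_\ell,\,\iota}\Qbar_\ell\simeq\bigoplus_\pi zW_\pi\otimes_{\Qbar,\iota}\rho_{\pi,\iota},$$
and only those $\pi$ for which $W_\pi$ contains $\Theta^\vee$ contribute.

For $\ell\ne p$, Theorem \ref{carayol} now gives hypothesis (1) of Lemma \ref{torsion}. It also shows that $\Gal(\overline K/L)$ acts trivially on $V_\ell A$, so $A$ has good reduction over $L$ by the criterion of N\'eron--Ogg--Shafarevich \cite[Theorem 1]{ST}. For $\ell=p$, we see that $V_\PP A$ contains an $E_\PP$-form of the irreducible representation $\rho_{\pi_0,\iota_p}$. Intersecting it with $T_\PP A$ and reducing modulo $\PP$, we find an $\F$-form of $\rho$ inside $T_\PP A/\PP\simeq A[\PP]$. As $\phi$ is a subrepresentation of $\rho|_{I_\p}$ with values in $\F^\times$, this gives hypothesis (2).
\end{proof}

\section{A proof of the theorem}
Write $\sigma_\p$ as in \eqref{weight}, and put $r_j=k_j-2$ and $\nu=\prod_j\lambda_j^{w_j}$. We regard $r$ as a function on $\Z/2s\Z$ of period $s$.

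\begin{lemma}\label{types}
Suppose that $r_j\le p-2$ for all $j$. In each of the following cases, $\sigma_\p$ is a constituent of the reduction of a type with inertial characters $\eta,\eta'$:
\begin{enumerate}
\item $\eta=\nu\prod_j\lambda_j^{r_j}$ and $\eta'=\nu$;
\item $\eta=\nu\prod_{t=1}^{s}\psi_{i+t}^{-(p-1-r_{i+t})}$ and $\eta'=\eta^q$, for any $i\in\Z/2s\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twisting a type by $\chi\circ\det$ multiplies its inertial characters by $\chi\circ\omega^{q+1}$, so we may assume that all $w_j=0$. We view symmetric powers as spaces of forms in the standard basis vectors $X,Y$.

(1) The vector $\bigotimes_jX^{r_j}$ is an eigenvector of $B$ with character $\chi\otimes1$, where $\chi=\prod_j\tau_j^{r_j}$. Hence $\sigma_\p$ is a quotient of the mod $p$ representation induced from $\chi\otimes1$. This suffices if $\chi\ne1$. If $\chi=1$, then all $r_j=0$, and we take the trivial type.

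(2) Put $S_n=\Sym^nk^2\otimes_{k,\tau_i}\Fpbar$, with $S_{-1}=0$, and take $n=\sum_{t=1}^sr_{i+t}p^{s-t}\le q-2$. The map
$$f_1\otimes\dots\otimes f_s\mapsto\prod_{t=1}^sf_t(X^{p^{s-t}},Y^{p^{s-t}}),\qquad\deg f_t=r_{i+t},$$
is equivariant and sends distinct monomials to distinct monomials, so it embeds $\sigma_\p$ in $S_n$. Let $\xi=\tau_{i+s}^{\,n+1-q}$. Then $\xi\circ\omega=\eta$, and $\xi\ne\xi^q$ because $q+1\nmid n+2$.

It is enough to check that $\Theta(\xi)$ has the same Brauer character as $S_n\oplus(\tau_i\circ\det)^{n+1}S_{q-3-n}$. Consider a semisimple element of $\GL_2(k)$, and let $x,y$ be the Teichm\"uller lifts of the images of its eigenvalues under $\tau_{i+s}$. On this element the latter Brauer character takes the value $(q-1)x^n$ if $x=y$, and otherwise the value
$$\frac{x^{n+1}(1-y^{q-1})-y^{n+1}(1-x^{q-1})}{x-y}.$$
This vanishes if the eigenvalues lie in $k$. If they do not, then $x^{q-1}=y/x$ and $y^{q-1}=x/y$, and it equals $-x^{n+1-q}-y^{n+1-q}$. These are the values of the character of $\Theta(\xi)$.
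\end{proof}

\begin{theorem}\label{main}
Let $\rho:G_F\to\GL_2(\Fpbar)$ be modular of weight $\sigma$. Write $\sigma_\p$ as in \eqref{weight}, and assume that $k_j-2+e\le p-1$ for all $j$. Then there are integers $0\le\delta_j\le e-1$, for $j\in\Z/s\Z$, with the following property.
\begin{enumerate}
\item If $\rho|_{G_\p}$ is irreducible, then $\rho|_{I_\p}\simeq\phi\oplus\phi^q$, and the two preimages of each $j$ in $\Z/2s\Z$ can be named $\tilde\jmath,\tilde\jmath'$ so that
$$\phi=\prod_{j\in\Z/s\Z}\lambda_j^{w_j}\,\psi_{\tilde\jmath}^{\,k_j-1+\delta_j}\,\psi_{\tilde\jmath'}^{\,e-1-\delta_j}.$$
\item If $\rho|_{G_\p}$ is reducible, then $\phi=\prod_j\lambda_j^{w_j+m_j}$ and $\phi'=\prod_j\lambda_j^{w_j+m_j'}$, where $\{m_j,m_j'\}=\{k_j-1+\delta_j,\ e-1-\delta_j\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $x:\Z/2s\Z\to\Z$ write
$$\psi^x=\prod_{t\in\Z/2s\Z}\psi_t^{x_t},\qquad[x]_i=x_ip^{2s-1}+x_{i+1}p^{2s-2}+\dots+x_{i+2s-1}.$$
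Then $\psi^x=\psi_{i-1}^{[x]_i}$ for every $i$, and $[e]_i=C$ for the constant function $e$. Call $x$ a \emph{digit vector} if all its values lie in $[0,p-1]$. A non-trivial character of $I_\p$ of order dividing $N$ is $\psi^x$ for exactly one digit vector $x$, while the trivial character comes from the constants $0$ and $p-1$. Let $m$ be the digit vector with $\phi=\nu\psi^m$ that is not identically $p-1$. Thus $0\le[m]_i<N$.

{\bf Step 1.} Apply Proposition \ref{prop}, with the character $\psi_{i-1}$, to the type of Lemma \ref{types}(1). It shows that $[m]_i$ is congruent modulo $N$ to an integer between $0$ and $[r]_i+C=[r+e]_i$. Hence $[m]_i\le[r+e]_i$. By hypothesis $r+e$ is a digit vector, so comparing leading digits gives $m_i\le r_i+e$. This holds for every $i$. Therefore $m'=r+e-m$ is a digit vector, and $\phi'=\nu\psi^{m'}$ by \eqref{det}.

Raising to the $q$-th power fixes $\nu$ and shifts digits by $s$ places. By the uniqueness of digits, we have for all $i$
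\begin{equation}\label{shift}
(m_{i+s},m'_{i+s})=\begin{cases}(m_i',m_i)&\text{if $\rho|_{G_\p}$ is irreducible,}\\(m_i,m_i')&\text{otherwise.}\end{cases}
\end{equation}

{\bf Step 2.} We claim that $\min(m_i,m_i')\le e-1$ for every $i$. Suppose this fails for some $i$, and let $x$ be either of $m,m'$. Since $m_i+m_i'=r_i+e$, we have $e\le x_i\le r_i\le p-2$. By \eqref{shift} we also have $x_{i+s}\ge e$.

Take the type of Lemma \ref{types}(2) for this $i$. It has $\eta=\nu\psi^{-d}$, where $d_t=p-1-r_t\ge e$ for $t=i+1,\dots,i+s$, and $d_t=0$ for all other $t$. The values of $x+d$ at $i,\dots,i+s-1$ are all at least $e$, and its value at $i+s$ is at least $2e\ge e+1$. Since $e\le p-1$, it follows that
$$[x+d]_i\ \ge\ e(p^{2s-1}+\dots+p^{s-1})+p^{s-1}\ >\ C.$$
On the other hand, $x$ and $d$ are digit vectors with $x_i\le p-2$ and $d_i=0$, so
$$[x+d]_i\ \le\ \bigl((p-1)p^{2s-1}-1\bigr)+\bigl(p^{2s-1}-1\bigr)\ <\ N.$$
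Thus neither $\phi/\eta=\psi^{m+d}$ nor $\phi'/\eta=\psi^{m'+d}$ has the form $\psi_{i-1}^a$ with $0\le a\le C$. This contradicts Proposition \ref{prop} and proves the claim.

Finally, write the smaller of $m_i,m_i'$ as $e-1-\delta_i$, with $0\le\delta_i\le e-1$. The larger is then $r_i+1+\delta_i=k_i-1+\delta_i$. By \eqref{shift}, $\delta_i$ depends only on $i$ modulo $s$, and the formulas $\phi=\nu\psi^m$ and $\phi'=\nu\psi^{m'}$ become those of the statement.
\end{proof}

\begin{remark}
Part (1) is \cite[Theorem 3.4]{Sch}, without the assumption $e<p-1$. Part (2) is the corresponding assertion for the predicted weights of \cite[Theorem 2.5]{Sch}. Under a Taylor--Wiles hypothesis, \cite{GLS} gives both parts with no bound on the $k_j$, as well as a converse for tame $\rho$. The argument above makes no such hypothesis, but it does not give those further results.
\end{remark}

\section{Examples}
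Take $p=5$, $e=2$, and all $w_j=0$.

\subsection{Residue degree one}
Let $F=\Q(\sqrt5)$ and $\sigma_\p=\Sym^2$, so that $s=1$, $N=24$, and $C=12$. Step 1 gives $m_0+m_0'=4$. Step 2 removes the possibility $m_0=m_0'=2$: here $\eta=\psi_1^{-2}$, and we would have $\phi/\eta=\phi'/\eta=\psi_1^{14}$, although $12<14<24$. If $\rho|_{G_\p}$ is irreducible, this leaves $\psi_0^4\oplus\psi_0^{20}$ and $\psi_0^8\oplus\psi_0^{16}$ for $\rho|_{I_\p}$, in agreement with the lists in \cite[\S4.1]{Sch}.

\subsection{Residue degree two}
Let $s=2$ and $(k_0,k_1)=(4,2)$, so that $N=624$ and $C=312$. Consider the character $\phi=\psi^m$ of level $4$ with $(m_0,m_1,m_2,m_3)=(2,0,2,2)$, for which $m'=(2,2,2,0)$. No digit exceeds $e$, so the conclusion of Proposition \ref{prop} holds for the type of Lemma \ref{types}(1) and every $i$. The cuspidal type with $i=0$ has $d=(0,4,2,0)$, which gives $[m+d]_0=372$ and $[m'+d]_0=420$. Both lie strictly between $C$ and $N$, so this $\phi$ does not occur in the given weight.

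\end{document}
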